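# The Hsiang–Kleiner Bound in Alexandrov Geometry in Dimension 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quotient of a 3-dimensional Alexandrov space of curvature $\ge1$ by an isometric circle action without fixed points admits a distance non-decreasing map to the sphere of radius $\frac12$. Consequently, an isometric circle action on an Alexandrov 4-space has at most three isolated fixed points in positive curvature, and at most four in non-negative curvature.

## 0. Introduction

This paper extends the Hsiang–Kleiner bound on isolated fixed points from Riemannian 4-manifolds to Alexandrov 4-spaces.

We first recall the Riemannian result ([HK], [Kl], [SY]).

**Theorem 0.1.** *A non-trivial isometric circle action on a closed 4-manifold has at most three isolated fixed points if $\sec>0$, and at most four if $\sec\ge0$.*

The proof counts angles in the orbit space. At an isolated fixed point, the space of directions of the orbit space is the quotient of the round $\mathbb S^3$ by a linear action, and every triangle in that quotient has perimeter $\le\pi$. Grove–Wilking [GW] combined this count with branched covers to obtain an equivariant classification.

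In an Alexandrov space, the round $\mathbb S^3$ is replaced by an arbitrary 3-space of curvature $\ge1$. Harvey–Searle isolated the estimates that are then needed (their Condition Q′), and proved the following.

**Theorem 0.2 ([HS2]).** *Let the circle act effectively and isometrically on a closed orientable Alexandrov 4-space $X$ of positive curvature. Suppose that at each isolated fixed point $p$, the space $Y=\Sigma_pX/S^1$ satisfies:*

*(Q1) every triangle in $Y$ has perimeter $\le\pi$;*

*(Q2) the same holds in the double cover of $Y$ branched at any two exceptional orbits;*

*(Q3) $\operatorname{diam}Y\le\frac\pi4$ if there are three exceptional orbits.*

*Then $X$ is equivariantly homeomorphic to the suspension of a spherical 3-manifold, or to a finite quotient of a weighted complex projective plane, with a linear action.*

They conjectured that these conditions always hold. The condition on which the fixed point count depends is (Q1), and we state it separately (see also [KLP, Open question 9.15]).

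**Conjecture 0.3.** Let the circle act isometrically and without fixed points on $Z\in\operatorname{Alex}^3(1)$. Then every triangle in $Z/S^1$ has perimeter $\le\pi$.

To our knowledge, the available results are these:

(0.4.1) The conjecture holds if $Z$ has constant curvature 1 ([HK], [HS2]). This covers Riemannian orbifolds $X$.

(0.4.2) In general $\operatorname{diam}(Z/S^1)\le\frac\pi2$, which gives the bound $\frac{3\pi}2$.

Our main theorem proves Conjecture 0.3 in a stronger form.

**Theorem A.** *Let the circle act effectively, isometrically and without fixed points on $Z\in\operatorname{Alex}^3(1)$, and let $Y=Z/S^1$.*

*(A1) There is a distance non-decreasing map $Y\to\mathbb S^2(\frac12)$. In particular, every triangle in $Y$ has perimeter $\le\pi$.*

*(A2) The same holds for the double cover of $Y$ branched at any two exceptional orbits.*

The Hopf action on $\mathbb S^3$ shows that (A1) is sharp. The Hopf action on $\mathbb S^5$, whose quotient contains a triangle of perimeter $\frac{3\pi}2$, shows that the dimension matters.

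**Theorem B.** *An isometric circle action on $X\in\operatorname{Alex}^4(\kappa)$ has at most three isolated fixed points if $\kappa>0$, and at most four if $\kappa=0$.*

Both bounds are attained, on $\mathbb CP^2$ and on $\mathbb S^2\times\mathbb S^2$.

**Corollary C.** *The conclusion of Theorem 0.2 holds without assuming (Q1) and (Q2). If $X$ is a topological manifold, it holds without any of (Q1)–(Q3).*

We do not prove (Q3), which concerns only fixed points where $X$ is not a manifold.

The difficulty in Theorem A is that $Y$ need not have curvature $\ge4$, even in the linear case.

**Example 0.5.** Let the circle act on $\mathbb S^3$ with weights $(1,2)$. The quotient metric is
$$d\rho^2+\frac{\sin^2\rho\cos^2\rho}{f^2}\,d\varphi^2,\qquad f^2=\cos^2\rho+4\sin^2\rho,$$
where $f$ is the speed of the orbits. The curvature tends to $13$ at the orbit of speed 1, and to $\frac74$ at the orbit of speed 2.

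So comparison with $\mathbb S^2(\frac12)$ cannot hold from every base point. We show that it always holds from one: a slowest orbit.

**Theorem 0.6.** *In the setting of Theorem A, there is a point $\bar o\in Y$ such that $\rho=|\bar o\,\cdot|$ satisfies*
$$(\cos2\rho)''+4\cos2\rho\ge0$$
*along every minimal geodesic of $Y$.*

Our argument resembles, in outline, Rong–Wang's proof of the Soul Conjecture in dimension 4 [RW]. They single out a set built from flat strips, and prove a concavity of the distance to it that does not follow from the curvature bound alone. The concavity is verified inside the spaces of directions, where codimension two leaves very little room. It is then converted into a distance-monotone map, with branched covers handling the singular points.

Here the distinguished set is the slowest orbit $O$, which has codimension two in $Z$. As a point moves along $O$, the direction to it from a fixed $x\in Z$ must turn at a definite rate. Because $O$ is slowest, only part of this turning can be tangent to the orbit of $x$. In dimension 3 a single direction is left for the remainder, and this forces the extra concavity.

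Statement (A2) follows from (A1) and the next result, which adapts an idea of [GW].

**Theorem 0.7.** *The branched cover in (A2) is the quotient of a space in $\operatorname{Alex}^3(1)$ by a free isometric circle action.*

Here is the plan. Section 1 collects background, and Section 2 constructs the slowest orbit. Sections 3 and 4 prove Theorem 0.6 and (A1). Section 5 proves Theorem 0.7, and Section 6 proves Theorem B and Corollary C.

We use the following notation.

- $\operatorname{Alex}^n(\kappa)$: the complete $n$-dimensional Alexandrov spaces of curvature $\ge\kappa$.
- $|xy|$, $[xy]$, $\uparrow_x^y$: the distance, a minimal geodesic, and its direction at $x$.
- $\Sigma_xX$, $T_xX$: the space of directions and the tangent cone.
- $g_\theta$: the isometry given by $e^{i\theta}\in S^1$.
- $\mathbb S^2(r)$: the round 2-sphere of radius $r$.

## 1. Preliminaries

General references for this section are [BGP], [Pet1] and [HS1].

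### a. Comparison inequalities

In a space of curvature $\ge1$, a hinge $[xy],[xz]$ with angle $\alpha$ satisfies
$$\cos|yz|\ge\cos|xy|\cos|xz|+\sin|xy|\sin|xz|\cos\alpha. \tag{1.1}$$
Along a local geodesic of speed $\lambda$, the function $h=\cos|x\,\cdot|$ satisfies $h''+\lambda^2h\ge0$. Such inequalities are understood in the sense of distributions.

A continuous function with $h''+h\ge0$ is semiconvex. Thus it has a second order Taylor expansion almost everywhere, and the singular part of $h''$ is non-negative. If $p$ is a one-sided derivative of $h$ at $s$, then Sturm comparison gives
$$h(s+\eta)\ge h(s)\c\eta+p\sin\eta,\qquad|\eta|\le\pi, \tag{1.2}$$
where we write $\c\eta$ for $\cos\eta$.

### b. Circle actions

The quotient by an isometric circle action has the same lower curvature bound. Rectifiable curves in the quotient lift to curves of the same length. A lift of this kind of a minimal geodesic is called *horizontal*.

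At a fixed point $p$, the space of directions of the quotient is $\Sigma_pX/S^1$. At a point with finite isotropy group $\Gamma$, the tangent cone splits as $\mathbb R\times K$, with $\mathbb R$ tangent to the orbit, and the projection blows up to $\mathbb R\times K\to K/\Gamma$ ([GS], [HS1]).

A direction fixed by an isotropy group is tangent to a curve of points fixed by that group, because the gradient exponential map is equivariant. In particular, at an isolated fixed point $p$, the action on $\Sigma_pX$ has no fixed point.

Until the end of Section 5, $Z$ and $Y$ are as in Theorem A.

**Lemma 1.1.** *(1.1.1) $\operatorname{diam}Y\le\frac\pi2$.*

*(1.1.2) $Z$ is a closed 3-manifold, the action is a Seifert fibration, and $Y$ is homeomorphic to $\mathbb S^2$.*

*Proof.* (1.1.1) Suppose that the distance to an orbit $O'$ has maximum $D>\frac\pi2$, attained at points $z\ne z'$. Let $m$ be the midpoint of $[zz']$. By (1.2), every $o\in O'$ satisfies
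$$2\cos\tfrac{|zz'|}2\,\cos|om|\le\cos|oz|+\cos|oz'|\le2\cos D<0.$$
Hence $|mO'|>D$, which is impossible. So the maximum point is unique, and the circle fixes it. This is a contradiction.

(1.1.2) If $Z$ had boundary, the point farthest from the boundary would be unique ([Per]), and hence fixed. The non-manifold points of $Z$ are finite in number, so they too would be fixed. Thus $Z$ is a closed manifold. Its fundamental group is finite, so it is orientable. By [Ra], the action is a Seifert fibration over a closed orientable surface. This surface has finite fundamental group, so it is a sphere. $\square$

## 2. The Slowest Orbit

For $x\in Z$, the function $\phi_x(\theta)=|x\,g_\theta x|$ is continuous, even and subadditive. Hence the *speed*
$$f(x)=\lim_{\theta\downarrow0}\frac{\phi_x(\theta)}\theta=\sup_{\theta>0}\frac{\phi_x(\theta)}\theta\in(0,\infty]$$
is well defined.

**Lemma 2.1.** *(2.1.1) $f(x)<\infty$.*

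*(2.1.2) There are $\theta_j\downarrow0$ and opposite directions $\pm v\in\Sigma_xZ$ such that $\uparrow_x^{g_{\pm\theta_j}x}\to\pm v$.*

*(2.1.3) If $x$ is an interior point of a horizontal geodesic $c$, then $T_xZ=\mathbb R^3$ and $c'\perp v$.*

*Proof.* (2.1.1) Choose $\theta_j\downarrow0$ so that $\uparrow_x^{g_{\theta_j}x}$ converges to a direction $v$. Let $z$ be an interior point, close to $x$, of a minimal geodesic that leaves $x$ within angle $\frac\pi{12}$ of $v$. The geodesic $[xz]$ is unique. So there is $\epsilon>0$ such that, for $|\tau|\le\epsilon$, every $[x\,g_\tau z]$ leaves $x$ within angle $\frac\pi6$ of $v$. By (1.1), for large $j$,
$$|g_{\theta_j}x\;g_\tau z|\le|x\,g_\tau z|-\tfrac12\phi_x(\theta_j),\qquad|\tau|\le\epsilon.$$
Let $\chi\ge0$ be a smooth function supported in $(-\epsilon,\epsilon)$ with integral 1. The function
$$\psi(\theta)=\int\chi(\tau)\,|g_\theta x\;g_\tau z|\,d\tau=\int\chi(\tau+\theta)\,|x\,g_\tau z|\,d\tau$$
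is smooth. Therefore $\frac12\phi_x(\theta_j)\le\psi(0)-\psi(\theta_j)=O(\theta_j)$.

(2.1.2) By (2.1.1),
$$|g_{-\theta}x\;g_\theta x|=\phi_x(2\theta)=2\phi_x(\theta)+o(\theta).$$
So the comparison angle at $x$ between $g_{-\theta}x$ and $g_\theta x$ tends to $\pi$, and so does the angle. Now pass to a subsequence.

(2.1.3) Let $x=c(0)$. Since $c$ is horizontal, $|c(t)\,g_\theta x|\ge|t|$. Apply (1.1) with $t$ fixed and $\theta=\theta_j\to0$. It follows that $v$ makes an angle $\ge\frac\pi2$ with both directions of $c$, so $v\perp c'$. Hence $T_xZ$ splits off $\mathbb R^2$. The remaining factor is a one-dimensional cone without boundary, that is, $\mathbb R$. $\square$

The next lemma uses the classical device of minimizing a displacement function.

**Lemma 2.2.** *There is $y\in Z$ at which $f$ attains its minimum $f_0$, and such that the curve $o(s)=g_{s/f_0}y$ has the following properties.*

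*(2.2.1) $|o(s)\,o(s')|=(1+o(1))\,|s-s'|$ as $s-s'\to0$.*

*(2.2.2) For every $x\in Z$, the function $H(s)=\cos|x\,o(s)|$ satisfies $H''+H\ge0$ on $\mathbb R$.*

*Proof.* For $k\in\mathbb N$, let $y_k$ minimize the displacement of $g=g_{2\pi/k}$, and denote this displacement by $\frac{2\pi}kf_k$. Then $f_k\le f(z)$ for all $z\in Z$.

Concatenate the translates of $[y_k\,gy_k]$ under the powers of $g$. This gives a curve $\gamma_k:\mathbb R\to Z$ of constant speed $f_k$, with $\gamma_k(2\pi j/k)=g^jy_k$. The midpoint of $[y_k\,gy_k]$ is displaced at least as much as $y_k$. So $\gamma_k$ is minimal across each of its vertices, and is a local geodesic (possibly constant).

Pass to a subsequence with $y_k\to y$ and $f_k\to f_0$. Then $\gamma_k(\tau)\to g_\tau y$ uniformly, and so $f(y)\le f_0\le f(z)$ for all $z$. Thus $f(y)=f_0>0$, which gives (2.2.1). The inequalities
$$(\cos|x\gamma_k|)''+f_k^2\cos|x\gamma_k|\ge0$$
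pass to the limit and give (2.2.2). $\square$

From now on, $O$ is the orbit of $y$ and $\bar o$ is its image in $Y$. We write $\rho$ for the distance to $O$ in $Z$, and also for the distance to $\bar o$ in $Y$. By (1.1.1), $\rho\le\frac\pi2$.

## 3. The Concavity of the Distance to $O$: Proof of Theorem 0.6

The proof rests on the following estimate for the directions from a point to $O$.

**Lemma 3.1.** *Let $c$ be a unit speed horizontal geodesic with interior point $x=c(0)\notin O$, and let $\xi=c'(0)$. Parametrize $O$ so that $|x\,o(0)|=\rho(x)$, and put $a=\cos\rho(x)$. Then there are $s_j\downarrow0$ and vectors $G_j\to G$ in $T_xZ=\mathbb R^3$ with the following properties.*

*(3.1.1) For small $|t|$,*
$$\cos|c(t)\,o(s_j)|\ge a\cos s_j\cos t+\langle G_j,\xi\rangle\sin t.$$

*(3.1.2) $|G|^2=1-a^2$, and*
$$\liminf_{j\to\infty}\frac{|\langle G_j-G,\xi\rangle|}{s_j}\ \ge\ b:=\sqrt{1-a^2-\langle G,\xi\rangle^2}.$$

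*Proof of Theorem 0.6, assuming Lemma 3.1.* Lift the given geodesic to a horizontal geodesic $c$, and put
$$u(t)=\cos\rho(c(t))=\max_s\cos|c(t)\,o(s)|.$$
Then $u\ge0$ and $u''+u\ge0$. We claim that
$$u\,(u''+u)\ge1-u^2-(u')^2 \tag{3.1}$$
at every interior parameter where $u$ has a second order Taylor expansion and $c(t)\notin O$. These parameters have full measure.

Let $t=0$ be such a parameter, and apply Lemma 3.1. Letting $j\to\infty$ in (3.1.1) gives
$$u(t)\ge a\cos t+\langle G,\xi\rangle\sin t,$$
with equality at $t=0$. Hence $u'(0)=\langle G,\xi\rangle$, and the right side of (3.1) equals $b^2$. If $b=0$, there is nothing to prove.

Suppose that $b>0$. After passing to a subsequence, the numbers $\langle G_j-G,\xi\rangle$ have a common sign $\varepsilon$. Fix $\lambda>0$ and put $t_j=\varepsilon\lambda s_j$. By (3.1.1) and (3.1.2),
$$u(t_j)\ge a+u'(0)\,t_j+\Big(-\frac a2-\frac{a\lambda^2}2+b\lambda\Big)s_j^2+o(s_j^2).$$
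Comparing this with the Taylor expansion of $u$, we obtain
$$(u''(0)+a)\,\lambda^2-2b\lambda+a\ge0\qquad\text{for all }\lambda>0.$$
Therefore $a\,(u''(0)+a)\ge b^2$, which is (3.1).

As measures, $(u^2)''=2uu''+2(u')^2$. The singular part is non-negative because $u\ge0$. So (3.1) gives $(u^2)''\ge2-4u^2$. Since $\cos2\rho=2u^2-1$, the theorem follows. $\square$

*Proof of Lemma 3.1.* Put $H(s)=\cos|x\,o(s)|$, so that $H(0)=\max H=a\ge0$. For each $s$, choose a geodesic $[x\,o(s)]$ and set
$$G_s=\sin|x\,o(s)|\cdot\uparrow_x^{o(s)}\in\mathbb R^3,\qquad E_s=(H(s),G_s)\in\mathbb R\oplus\mathbb R^3.$$
Each $E_s$ is a unit vector.

**Step 1. The variation of $H$.** Let $p$ be a one-sided derivative of $H$ at $s$. By (2.2.2) we may apply (1.2). Maximizing its right side over $\eta$ gives $H(s)^2+p^2\le a^2$. In particular $H'(0)=0$, and (1.2) at $0$ gives $H(s)\ge a\cos s$. Thus, for $|s|\le\frac\pi2$,
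$$a\cos s\le H(s)\le a,\qquad|p|\le a\,|\sin s|. \tag{3.2}$$

**Step 2. The component along the orbit.** Let $v$ be as in Lemma 2.1. We have
$$\cos|g_\theta x\;o(s)|=H(s-f_0\theta).$$
So (1.1) gives
$$H(s-f_0\theta)-H(s)\cos\phi_x(\theta)\ \ge\ \sin\phi_x(\theta)\,\big\langle G_s,\uparrow_x^{g_\theta x}\big\rangle.$$
Take $\theta=\pm\theta_j$, divide by $\theta_j$, and let $j\to\infty$. By (3.2), we get $f(x)\,|\langle G_s,v\rangle|\le f_0\,a\,|\sin s|$. Since $O$ is a slowest orbit, $f(x)\ge f_0$, and hence
$$|\langle G_s,v\rangle|\le a\,|s|,\qquad|s|\le\tfrac\pi2. \tag{3.3}$$

**Step 3. The total turning.** Choose $s_j\downarrow0$ so that $E_{s_j}$ converges, say to $E=(a,G)$, and write $G_j=G_{s_j}$. Then $|G|^2=1-a^2>0$, and $G\perp v$ by (3.3). Property (3.1.1) follows from (1.1) and (3.2).

By (1.1) again,
$$\langle E_{s_j},E_{s_k}\rangle\le\cos|o(s_j)\,o(s_k)|.$$
Let $k\to\infty$ and use (2.2.1). Then $\Delta_j=E_{s_j}-E$ satisfies
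$$|\Delta_j|\ge(1-o(1))\,s_j. \tag{3.4}$$

**Step 4. The remaining direction.** Pass to a subsequence so that $\Delta_j/|\Delta_j|$ converges to a unit vector $\delta$. We record three properties of $\delta$.

- By (3.2), the first coordinate of $\Delta_j$ is $O(s_j^2)$. With (3.4), this gives $\delta\in\mathbb R^3$.
- The vectors $E_{s_j}$ are unit vectors converging to $E$. So $\delta\perp E$, and hence $\delta\perp G$.
- By (3.3) and (3.4), $|\langle\delta,v\rangle|\le a$.

Complete $G/|G|$ and $v$ to an orthonormal basis of $\mathbb R^3$ by a vector $h$. The three properties imply that
$$\langle\delta,h\rangle^2\ge1-a^2.$$
By (2.1.3), $\xi$ lies in the span of $G$ and $h$. Consequently,
$$\langle\delta,\xi\rangle^2=\langle\delta,h\rangle^2\langle h,\xi\rangle^2\ge(1-a^2)\Big(1-\frac{\langle G,\xi\rangle^2}{1-a^2}\Big)=b^2.$$
Together with (3.4), this proves (3.1.2). $\square$

## 4. Proof of (A1)

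We convert Theorem 0.6 into a hinge comparison at $\bar o$. The monotonicity argument is familiar from comparison theory for radial curvature (cf. [IMS]).

In this section we multiply the metric of $Y$ by 2. Then $\operatorname{diam}Y\le\pi$, and Theorem 0.6 says that $(\cos\rho)''+\cos\rho\ge0$ along minimal geodesics.

**Lemma 4.1.** *Let $[\bar o\,x_1]$ and $[\bar o\,x_2]$ have lengths $r_1$ and $r_2$, and make the angle $\varphi$. Then*
$$\cos|x_1x_2|\ge\cos r_1\cos r_2+\sin r_1\sin r_2\cos\varphi.$$

*Proof of (A1), assuming Lemma 4.1.* By (1.1.2), $\Sigma_{\bar o}Y$ is a circle of length at most $2\pi$. Stretch it linearly onto the unit circle. This does not decrease distances.

For each $x\ne\bar o$, choose a geodesic $[\bar o\,x]$. Send $x$ to the point of $\mathbb S^2(1)$ whose polar coordinates are $\rho(x)$ and the image of $\uparrow_{\bar o}^x$, and send $\bar o$ to the pole. By Lemma 4.1, this map is distance non-decreasing. Rescaling gives (A1). $\square$

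*Proof of Lemma 4.1.* We may assume that $r_1,r_2,\varphi>0$. Let $\gamma_1,\gamma_2$ be the two geodesics. For $0<s<r_1$ and $0<t<r_2$, put
$$\ell=|\gamma_1(s)\,\gamma_2(t)|,\qquad C(s,t)=\frac{\cos\ell-\cos s\cos t}{\sin s\sin t}.$$
Geodesics do not branch, so $0<\ell\le\pi$.

Let $\alpha$ be the angle at $\gamma_1(s)$ between a geodesic to $\gamma_2(t)$ and the part of $\gamma_1$ that returns to $\bar o$. Along the former geodesic, $\cos\rho$ has initial derivative at least $\sin s\cos\alpha$. So (1.2) gives
$$\cos t\ge\cos s\cos\ell+\sin s\sin\ell\cos\alpha.$$
By the first variation inequality, the lower right derivative of $\cos\ell$ in $s$ is at least
$$-\sin\ell\cos\alpha\ \ge\ \frac{\cos s\cos\ell-\cos t}{\sin s}.$$
Substituting this into the derivative of $C$, we find that the lower right derivative of $C$ in $s$ is non-negative. Since $C$ is locally Lipschitz, it is non-decreasing in $s$. By symmetry, it is non-decreasing in $t$.

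As $s,t\to0$, we have $C(s,t)\to\cos\varphi$. Hence $C\ge\cos\varphi$ everywhere. Now let $(s,t)\to(r_1,r_2)$. $\square$

## 5. Branched Covers: Proof of Theorem 0.7 and (A2)

We use Petrunin's globalization theorem.

**Theorem 5.1 ([Pet2]).** *If a geodesic metric space has curvature $\ge\kappa$ in a neighborhood of each of its points, then its completion is an Alexandrov space of curvature $\ge\kappa$.*

Let $Y_2\to Y$ be the double cover branched at two exceptional orbits, with the pulled-back length metric.

Let $N$ be a common multiple of the orders of all isotropy groups, and put $Z'=Z/\mathbb Z_N\in\operatorname{Alex}^3(1)$. The circle $S^1/\mathbb Z_N$ acts freely on $Z'$ with quotient $Y$. Pull this principal bundle back to a bundle $Z_2\to Y_2$. Then $Z_2\to Z'$ is a double cover branched along two orbits, and we give $Z_2$ the pulled-back length metric.

The circle acts freely and isometrically on $Z_2$. Curves in $Y_2$ lift with the same length, so the metric quotient is $Y_2$.

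Let $B\subset Z_2$ be the union of those branch orbits whose isotropy group in $Z$ has odd order.

**Lemma 5.2.** *(5.2.1) $Z_2\setminus B$ locally has curvature $\ge1$.*

*(5.2.2) A minimal geodesic of $Z_2$ with endpoints outside $B$ does not meet $B$.*

*Proof of Theorem 0.7 and (A2), assuming Lemma 5.2.* By (5.2.2), $Z_2\setminus B$ is a geodesic space, and its completion is $Z_2$. By (5.2.1) and Theorem 5.1, $Z_2\in\operatorname{Alex}^3(1)$. This proves Theorem 0.7. Applying (A1) to $Z_2$ gives (A2). $\square$

*Proof of Lemma 5.2.* (5.2.1) Away from the branch orbits, $Z_2$ is locally isometric to $Z'$.

Near a point of an exceptional orbit with isotropy group $\mathbb Z_m$, the group $\mathbb Z_m$ acts in Seifert coordinates on $D^2\times(-1,1)$ by rotating $D^2$. If $m$ is even, then $Z/\mathbb Z_{m/2}\to Z'$ is locally the double cover branched along this orbit. So near such a branch point, $Z_2$ is locally isometric to $Z/\mathbb Z_{m/2}\in\operatorname{Alex}^3(1)$.

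(5.2.2) Suppose that a minimal geodesic $\gamma$ first meets $B$ at an interior point $\gamma(0)$. Let $z\in Z$ be a corresponding point. Its isotropy group is $\mathbb Z_m$, with $m\ge3$ odd. Write $T_zZ=\mathbb R\times K$, where $K$ is the cone over a circle of length $\Theta\le2\pi$. The group $\mathbb Z_m$ acts on this circle by rotations through multiples of $\Theta/m$.

The point $\gamma(0)$ is the only preimage of its image in $Z'$. So the two halves of $\gamma$ project to minimal geodesics in $Z'$. These lift to minimal geodesics $\gamma_-,\gamma_+$ in $Z$ that start at $z$, with directions $w_-,w_+$.

A geodesic from $z$ tangent to the $\mathbb R$-factor is fixed by $\mathbb Z_m$, and so lies in the orbit of $z$. Hence $w_-$ is not tangent to $\mathbb R$.

*Case 1: $w_+$ is tangent to $\mathbb R$.* The angle between $w_-$ and $w_+$ is less than $\pi$. So, for small $\epsilon>0$, a path of length less than $2\epsilon$ joins $\gamma_-(\epsilon)$ to $\gamma_+(\epsilon)$. Project it to $Z'$ and lift it to $Z_2$, starting at $\gamma(-\epsilon)$. The lift ends at $\gamma(\epsilon)$, because $\gamma(\epsilon)\in B$. This contradicts the minimality of $\gamma$.

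*Case 2: $w_+$ is not tangent to $\mathbb R$.* The $\mathbb Z_m$-translates of $w_+$ divide $K$ into sectors of angle $\Theta/m\le\frac{2\pi}3$. Choose a closed sector containing the $K$-component of $w_-$. Let $\gamma_+'$ and $\gamma_+''$ be the translates of $\gamma_+$ that correspond to its two sides.

Both translates make an angle less than $\pi$ with $w_-$. So, for small $\epsilon$, minimal geodesics from $\gamma_-(\epsilon)$ to $\gamma_+'(\epsilon)$ and to $\gamma_+''(\epsilon)$ have length less than $2\epsilon$. After rescaling by $1/\epsilon$, they converge to straight segments in the product of $\mathbb R$ with the sector, and these segments avoid the axis.

In $Z'$, the two geodesics have the same endpoints and form a loop. Its rescaled projection to $Y$ converges to a loop winding once around the vertex of $K/\mathbb Z_m$. By Perelman's stability theorem ([Ka]), for small $\epsilon$ the projection winds once around the branch point of $Y$.

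Therefore the lifts of the two geodesics to $Z_2$, both starting at $\gamma(-\epsilon)$, end at the two different preimages of the same point. One of these preimages is $\gamma(\epsilon)$. This again contradicts minimality. $\square$

## 6. Proof of Theorem B and Corollary C

With (A1) available, we can follow the angle count of [HK], [Kl] and [SY] (cf. [GM]).

*Proof of Theorem B.* We may assume that the action is effective. Regard the isolated fixed points as points of $X/S^1$, and join each pair by a minimal geodesic.

By (A1) and (1.1.1), the space of directions of $X/S^1$ at each of these points has diameter $\le\frac\pi2$, and all its triangles have perimeter $\le\pi$. In particular, none of the points is an interior point of a minimal geodesic. So the triangles they span are non-degenerate, and the directions from one point to the others are distinct.

Let $\kappa>0$, and suppose that there are four such points. Each of the four triangles has angle sum greater than $\pi$, so the twelve angles add up to more than $4\pi$. But the three angles at each vertex add up to at most $\pi$. This is a contradiction.

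Let $\kappa=0$, and suppose that there are five such points. The ten triangles have total angle at least $10\pi$. At each vertex there are four directions. Every three of them have perimeter $\le\pi$, so the six angles at that vertex add up to at most $2\pi$. Equality must therefore hold throughout, and we conclude:

(6.1) Every angle equals its Euclidean comparison angle.

(6.2) At each vertex, every three of the four directions have perimeter exactly $\pi$.

Among the five points, choose $p,q$ at maximal distance. By (6.2), the map of (A1) at $p$ preserves the distances between the four directions. We may thus regard them as four distinct points of $\mathbb S^2(\frac12)$. Any three of them lie on a great circle, and not in an open half of it.

We claim that $\uparrow_p^q$ is antipodal to one of the other three. Otherwise, the great circle through $\uparrow_p^q$ and a second direction is unique, so it contains all four. They cut it into four arcs. Any two adjacent arcs have total length $\le\frac\pi2$, and all four have total length $\pi$. So any two adjacent arcs have total length exactly $\frac\pi2$, and $\uparrow_p^q$ has an antipode after all.

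Hence $\angle qpr=\frac\pi2$ for a third fixed point $r$. By (6.1),
$$|qr|^2=|pq|^2+|pr|^2>|pq|^2,$$
contrary to the choice of $p$ and $q$. $\square$

*Proof of Corollary C.* Conditions (Q1) and (Q2) follow from (A1) and (A2).

Suppose that $X$ is a topological manifold, and let $p$ be an isolated fixed point. A neighborhood of $p$ is homeomorphic to the cone over $\Sigma_pX$, so the closed 3-manifold $\Sigma_pX$ is simply connected. A Seifert fibration of such a manifold has at most two exceptional fibers. Thus (Q3) is vacuous, and Theorem 0.2 applies. $\square$
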